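# Cyclotron resonance in ferromagnetic *p*-type InMnAs at ultrahigh magnetic fields beyond mean field theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study hole cyclotron resonance (CR) in InMnAs with the Mn ions treated as interacting quantum spins at arbitrary positions. The holes are described by an 8 band Pidgeon-Brown model and the spins by a Heisenberg model with arbitrary ferromagnetic couplings. The centroid of each CR line depends on the spins only through their exact mean polarization, and the effect of thermal spin fluctuations on the lineshape obeys an explicit bound. We prove that each spin is at least as polarized as a free spin. We also prove that it satisfies the mean field equation up to an error proportional to the largest single coupling divided by the Zeeman energy, at every temperature. The mean field curve for the resonance field is thereby replaced by rigorous upper and lower limits. For In$_{0.91}$Mn$_{0.09}$As, no ferromagnetic ordering or clustering can move the zone center heavy hole line by more than 4.1 T below 80 K. This is about a third of the shift that has been attributed to such ordering.

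## I. Introduction

In$_{1-x}$Mn$_x$As is a ferromagnetic semiconductor whose holes are mobile enough to show cyclotron resonance (CR) in megagauss fields. Its gap is narrow, so the $sp$-$d$ exchange interaction changes the cyclotron mass appreciably, and CR becomes a probe of the Mn spins. In a film with Curie temperature $T_c=55$ K, the heavy hole line, called A, hardly changes from room temperature down to 70–80 K. On further cooling it narrows and moves abruptly to lower field [1,2].

Sun *et al.* [1] analyzed these spectra with an 8 band Pidgeon-Brown model [3,4]. They replaced the Mn ions by a uniform medium, took its magnetization from mean field theory, and obtained a shift of about 20%, close to the observed one. They expected, without proof, that a high field makes corrections to mean field theory small. They also suggested that short range order or clustering [5] causes the onset above $T_c$, and that the narrowing reflects reduced spin fluctuations. As far as we know, later magneto-optical work on InMnAs [6] has not bounded the error of the average spin treatment.

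For Ising and some classical vector ferromagnets, the mean field magnetization is an upper bound [7]. The closest result to ours is that of Brennecke and von Soosten [8], who derived mean field equations with explicit errors for classical ferromagnets. For quantum spins, product states approximate the energy when the coordination number is large [9]. There are also rigorous results on transverse correlations [10] and on the low temperature magnetization of periodic lattices [11], including recent proofs of spontaneous order and Bloch's law [12]. The CR problem calls for the local polarization of disordered quantum spins near $T_c$. Here we obtain it, with an error bound independent of temperature and sample size, and carry the result over to the CR spectrum.

Section II defines the model. In section III we derive the bounds on the spins and on the CR absorption, and compare them with the data on ferromagnetic films. Section IV contains our conclusions. The appendix proves the bound on longitudinal spin fluctuations.

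## II. Theory

We consider $N$ spins $S=5/2$ at arbitrary positions $\mathbf R_i$, and set $k_B=1$. The spin axes are chosen so that the field favors $S^z=+S$. The spin Hamiltonian is

$$
H_S=-\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-h\sum_iS_i^z,\qquad J_{ij}\ge0,\quad h=g\mu_BB>0, \tag{1}
$$

with $g=2$. The $J_{ij}$ represent the carrier mediated interaction and may have any range or degree of clustering. We define

$$
J_0=\max_i\sum_jJ_{ij},\qquad J_{\max}=\max_{i,j}J_{ij},\qquad b=h/T .
$$

Angular brackets denote averages in the exact Gibbs state $\rho\propto e^{-H_S/T}$. We write $m_i=\langle S_i^z\rangle$ and $\bar m=N^{-1}\sum_im_i$.

A free spin in a reduced field $u$ has partition function $Z_S(u)=\sum_{l=0}^{2S}e^{u(S-l)}$. It has $S^z=S-l$ with probability $q_l(u)=e^{u(S-l)}/Z_S(u)$. Its polarization is the Brillouin function $M(u)=S-D(u)$, where

$$
D(u)=\frac1{e^u-1}-\frac{2S+1}{e^{(2S+1)u}-1}. \tag{2}
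$$

The function $M$ is increasing and concave for $u\ge0$, and $M(0)=0$. Mean field theory replaces $\bar m$ by the positive root of

$$
m_{\rm MF}=M(b+J_0m_{\rm MF}/T), \tag{3}
$$

and Ref. [1] identifies $J_0S(S+1)/3$ with $T_c$.

A hole coupled to the spins is described by

$$
H=H_0+H_S+\sum_{i,a}V_i^aS_i^a,\qquad V_i^a=N_0^{-1}\,\Phi_i^\dagger\hat Js^a\Phi_i . \tag{4}
$$

Here $H_0$ contains the 8 band Landau and Zeeman terms [4] and any static potential. $N_0$ is the cation density, $\mathbf s$ is the carrier spin, and $\Phi_i\psi=\psi(\mathbf R_i)$ is the eight component envelope at ion $i$. The exchange constant $\hat J$ is $\alpha=0.5$ eV for $s$-like states and $\beta=-1.0$ eV for $p$-like states. Signs arising from the hole picture or the choice of spin axes are absorbed in $V_i^a$, and no estimate depends on them.

Replacing the ions by a uniform density $xN_0$ with polarization $\bar m$ gives the virtual crystal Hamiltonian $H_{\rm VC}(\bar m)$ of Ref. [1]. We use its Landau levels only as a basis. As in any effective mass theory, a finite set of levels is kept and the rest are absorbed in the parameters. We denote by $\nu$ the number of retained states per unit volume.

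As in Ref. [1], the holes are independent and act on the spin equilibrium only through the effective Mn-Mn coupling. Let $F$ be the initial hole density matrix and $P$ the optical transition operator. With time in units of $\hbar$/energy and an extrinsic half width $\gamma$, the lineshape is

$$
I(E)=\frac1\pi\,{\rm Re}\int_0^\infty e^{(iE-\gamma)t}C(t)\,dt,\qquad
C(t)={\rm Tr}\left[(F\otimes\rho)\,e^{iHt}P^\dagger e^{-iHt}P\right]. \tag{5}
$$

## III. Results and Discussion

### A. Mn spin polarization and fluctuations

We need two standard properties of $\rho$. First, the off-diagonal elements of $-H_S$ in the $S^z$ product basis are nonnegative, so every element of $\rho$ is nonnegative. Second, the total lowering operator $S^-=\sum_jS_j^-$ commutes with the exchange term. Hence $\rho S^-=\xi S^-\rho$ with $\xi=e^{-b}$, and for any operator $O$,

$$
\langle S^-O\rangle=\xi\langle OS^-\rangle,\qquad (1-\xi)\langle OS^-\rangle=\langle[O,S^-]\rangle . \tag{6}
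$$

Let $\Pi_l$ project on $S_i^z=S-l$, and let $p_l=\langle\Pi_l\rangle$. Take $O=\Pi_lS_i^+$ and put $r_l=(l+1)(2S-l)$. Then $\langle[O,S^-]\rangle=r_l(p_l-p_{l+1})$. In $\langle OS^-\rangle$ the term $j=i$ equals $r_lp_l$, and the other terms are nonnegative. Equation (6) therefore gives $p_{l+1}\le\xi p_l$.

The ratio $p_l/q_l(b)$ is thus nonincreasing in $l$, so the mean of $l$ cannot exceed its free spin value. For every ion and every set of couplings,

$$
m_i\ge M(b). \tag{7}
$$

Taking $O=S_i^+$ in Eq. (6) gives sum rules for the transverse fluctuations,

$$
\sum_j\langle S_i^+S_j^-\rangle=\frac{2m_i}{1-\xi},\qquad
\sum_j\langle S_i^-S_j^+\rangle=\frac{2m_i\,\xi}{1-\xi}. \tag{8}
$$

Both matrices are real, symmetric and nonnegative. Their average is $G^\perp_{ij}=\langle S_i^xS_j^x+S_i^yS_j^y\rangle$, which has row sums $m_i\coth(b/2)$. For $G^z_{ij}=\langle S_i^zS_j^z\rangle-m_im_j$, we show in the appendix that

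$$
\sum_j|G^z_{ij}|\le\frac{m_i}{\sinh b}. \tag{9}
$$

By Eqs. (8) and (9), the thermal structure factor per spin is at most $S[\coth(b/2)+1/\sinh b]$ at every wavevector. At 51.3 T and 80 K this is about 8.7, and it falls on cooling. Free spins at infinite temperature give $S(S+1)=8.75$. There is therefore no critical enhancement at the resonance field.

### B. Accuracy of the mean field equation

For ion $i$ we define the reduced molecular field and the reduced correlation energy,

$$
b_i=b+\frac1T\sum_jJ_{ij}m_j,\qquad
\epsilon_i=\frac1T\sum_{j\ne i}J_{ij}\left(G^z_{ij}+G^\perp_{ij}\right). \tag{10}
$$

Let $\rho_i$ be the reduced state of this ion and $\rho'$ that of all the others. Let $H'$ be the part of $H_S$ that does not contain $\mathbf S_i$, and let $\mathcal S$ denote entropy. The transverse spin averages vanish by symmetry, so the trial state $\Pi_l\otimes\rho'$ has energy $\langle H'\rangle-Tb_i(S-l)$.

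We evaluate ${\rm Tr}\,\Pi_le^{-H_S/T}$ in the eigenbasis of $\rho'$. Following Peierls, we apply Jensen's inequality to each diagonal element, and then to their sum with the eigenvalues of $\rho'$ as weights. This gives

$$
\ln{\rm Tr}\,\Pi_le^{-H_S/T}\ge\mathcal S(\rho')-\langle H'\rangle/T+b_i(S-l). \tag{11}
$$

The full partition function obeys $\ln Z=\mathcal S(\rho)-\langle H'\rangle/T+b_im_i+\epsilon_i$. Subadditivity gives $\mathcal S(\rho)\le\mathcal S(\rho')+\mathcal S(\rho_i)$. The Gibbs principle for one spin gives $\mathcal S(\rho_i)+b_im_i\le\ln Z_S(b_i)$. Hence

$$
\ln Z\le\mathcal S(\rho')-\langle H'\rangle/T+\ln Z_S(b_i)+\epsilon_i . \tag{12}
$$

Subtracting Eq. (12) from Eq. (11) removes the other spins entirely:

$$
p_l\ge e^{-\epsilon_i}q_l(b_i)\qquad\text{for every }l . \tag{13}
$$

Summing over $l$ shows that $\epsilon_i\ge0$. Summing with the weights $l$ and $2S-l$ gives

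$$
S-m_i\ge e^{-\epsilon_i}D(b_i),\qquad S+m_i\ge e^{-\epsilon_i}\left[S+M(b_i)\right]. \tag{14}
$$

To bound $\epsilon_i$ we use Eqs. (8) and (9) and remove the diagonal term $G^z_{ii}+G^\perp_{ii}=S(S+1)-m_i^2$. We find

$$
\epsilon_i\le\frac{J_{\max}}Tf(m_i),\qquad
f(m)=m\left(\coth\frac b2+\frac1{\sinh b}\right)+m^2-S(S+1). \tag{15}
$$

Now $f(m_i)\le f(S)=S[2/(e^b-1)+1/\sinh b]\le3S/b$. The temperature cancels, leaving $\epsilon_i\le\epsilon\equiv3SJ_{\max}/h$. Equation (14) then yields

$$
-2S\epsilon\le m_i-M(b_i)\le S\epsilon . \tag{16}
$$

Thus the local mean field equation holds on every site and at every temperature, with an error of first order in $J_{\max}/h$.

We next compare with Eq. (3). Let $u=\max_im_i$ and suppose that $u\ge m_{\rm MF}$. Equation (16) and the concavity of $M$ give

$$
u-S\epsilon\le M(b+J_0u/T)\le m_{\rm MF}\,\frac{h+J_0u}{h+J_0m_{\rm MF}} .
$$

This rearranges to $u-m_{\rm MF}\le S\epsilon(1+J_0m_{\rm MF}/h)$. Together with Eq. (7), we obtain our main result for the spins,

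$$
M(b)\le m_i\le m_{\rm MF}+\delta,\qquad
\delta=\frac{3S^2J_{\max}}h\left(1+\frac{SJ_0}h\right). \tag{17}
$$

If $\sum_jJ_{ij}=J_0$ on every site, the same argument applied to $\min_im_i$ also gives $m_i\ge m_{\rm MF}-2\delta$. The lower limit in Eq. (17) is attained by free spins. The upper limit is approached when each spin shares its coupling $J_0$ among many neighbors.

For a moderate number of neighbors it is much better to keep $f$. Applying Eqs. (14) and (15) to the most polarized ion shows that $m_i\le m_+$, where $m_+$ is the largest $u\in[0,S]$ satisfying

$$
S-u\ge e^{-J_{\max}f(u)/T}\,D(b+J_0u/T). \tag{18}
$$

### C. Cyclotron resonance absorption

Consider a transition between Landau levels 1 and 2 at a given $k_z$, each with degeneracy $N_\phi$. Up to a constant, $P=\sum_{k_y}|2,k_y\rangle\langle1,k_y|$. We take the states of level 1 to be equally occupied. In the method of moments [13], the centroid of the line is

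$$
i\dot C(0)=\frac1{N_\phi}\sum_{k_y}\left(\langle2,k_y|\bar H|2,k_y\rangle-\langle1,k_y|\bar H|1,k_y\rangle\right),\qquad
\bar H=H_0+\sum_im_iV_i^z. \tag{19}
$$

For a Landau level, the matrix $\sum_{k_y}\psi_{k_y}(\mathbf r)\psi_{k_y}^\dagger(\mathbf r)$ is independent of $\mathbf r$. Every ion therefore enters Eq. (19) with the same weight, wherever it sits. A static potential enters only through its spatial average, which we absorb in the band edges.

It follows that *the centroid is exactly the transition energy of $H_{\rm VC}(\bar m)$, evaluated with the true $\bar m$.* This holds for hole-active and electron-active lines alike. Since $\|\partial H_{\rm VC}/\partial\bar m\|\le x|\beta|/2$, each centroid lies within $x|\beta|\,|\bar m-m_{\rm MF}|$ of its mean field value.

To treat the lineshape, we write $H=\bar H+H_S+W$, where

$$
W=\sum_i\left[V_i^z(S_i^z-m_i)+v_iS_i^-+v_i^\dagger S_i^+\right],\qquad v_i=\tfrac12(V_i^x+iV_i^y).
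$$

Let $\sigma^2$ be the norm of the hole operator $\langle W^2\rangle$. Cross terms between the three parts of $W$ vanish by symmetry about $z$. Each remaining term has the form $\sum_{ij}G_{ij}A_i^\dagger A_j$. It is at most $\sum_iA_i^\dagger A_i$ times the largest absolute row sum of $G$.

Each $A_i$ equals $N_0^{-1}\Phi_i^\dagger\Gamma\Phi_i$ with $\|\Gamma\|\le|\beta|/2$. Also $\|\Phi_i\|^2\le{\rm Tr}\,\Phi_i^\dagger\Phi_i=\nu$. Equations (8) and (9) then give

$$
\sigma^2\le\frac{\eta\,x\beta^2\nu}{4N_0}\,S\left(\frac1{\sinh b}+2\coth\frac b2\right). \tag{20}
$$

Here $\eta=\|\sum_i\Phi_i^\dagger\Phi_i\|/(xN_0)$ is the largest Mn density seen by a retained hole state, relative to the mean density. The $\coth$ term comes from spin flips.

We now represent $\rho$ by a unit vector $\Omega$ in a doubled spin space and define $K\psi=\psi\otimes\Omega$. We work in the interaction picture of $\bar H+H_S$, with propagator $U(t,s)$. Since $\rho$ is stationary under $H_S$, we have $K^\dagger W(t)K=0$ and $\|W(t)K\|=\sigma$. The operator $Y(t)=[U(t,0)-1]K$ satisfies

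$$
Y(t)=-i\int_0^tU(t,s)W(s)K\,ds,\qquad
K^\dagger Y(t)=-i\int_0^tK^\dagger W(s)Y(s)\,ds .
$$

Hence $\|Y\|\le\sigma t$ and $\|K^\dagger Y\|\le\sigma^2t^2/2$. For any hole operator $X$,

$$
K^\dagger U^\dagger XUK-X=XK^\dagger Y+Y^\dagger KX+Y^\dagger XY ,
$$

and the right side has norm at most $2\sigma^2t^2\|X\|$. We take $X=e^{i\bar Ht}P^\dagger e^{-i\bar Ht}$, trace against $PF$, and integrate as in Eq. (5). The result is

$$
|I(E)-\bar I(E)|\le\frac1{\pi\gamma}\,\frac{4\sigma^2}{\gamma^2}\,\|P\|\,\|PF\|_1 , \tag{21}
$$

where $\bar I$ is the spectrum of $\bar H$, in which each spin is frozen at its mean value. For a single line, the product of the operator norm and the trace norm is 1. Equation (21) includes the static disorder and the spin dynamics to all orders.

### D. Resonance field and linewidth in ferromagnetic films

Line A is the transition $H_{-1,1}\to H_{0,2}$ of Ref. [1]. At $k_z=0$ the initial state is a pure spin down heavy hole. The final state mixes the next heavy hole level with the lowest spin down conduction level, through the matrix element $(E_p\mu_BB)^{1/2}$. Here $E_p$ is the Kane energy. With $E_g$ the gap, the centroid $E_A$ obeys

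$$
(E_A-c_v\mu_BB)\left[E_A+E_g-\tfrac12x(\alpha-\beta)\bar m+c_c\mu_BB\right]=E_p\mu_BB . \tag{22}
$$

The constants $c_v$ and $c_c$ collect the free electron and remote band terms. We first drop them, as Ref. [1] does. Setting $E_A=\hbar\omega$ then gives, with no expansion in the exchange,

$$
B_A=B_0-\Lambda\,\bar m(B_A,T),\qquad
B_0=\frac{\hbar\omega(\hbar\omega+E_g)}{E_p\mu_B},\qquad
\Lambda=\frac{\hbar\omega\,x(\alpha-\beta)}{2E_p\mu_B}. \tag{23}
$$

Since $\bar m$ increases with $B$, the solution is unique, and bounds on $\bar m$ become bounds on $B_A$. The parameters of Ref. [1] are $x=0.09$, $E_g=0.4$ eV, $E_p=21$ eV and $\hbar\omega=0.117$ eV. They give $B_0=49.8$ T and $\Lambda=6.50$ T. Table I lists the resulting limits.

**Table I.** Limits on $B_A$ in Tesla, rounded outward. The lower limit assumes $J_0S(S+1)/3=55$ K and $J_{\max}\le J_0/12$. The upper limit holds for all $J_{ij}\ge0$.

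| $T$ (K) | Lower limit, Eq. (18) | Mean field, Eq. (3) | Upper limit, Eq. (7) |
|---|---|---|---|
| 300 | 45.0 | 45.3 | 46.0 |
| 80 | 36.3 | 36.8 | 39.7 |
| 55 | 34.8 | 35.1 | 37.7 |
| 30 | 33.7 | 33.8 | 35.3 |

Between 300 K and 30 K the line moves by 9.7 to 12.3 T, and at least 7.3 T of this occurs above 55 K. Two findings of Ref. [1] thus hold for every set of couplings in this class: the size of the total shift, and its occurrence mainly above $T_c$.

The abrupt shift seen in the experiment cannot be explained in this way. In sample 1 of Ref. [1], the low temperature mass $0.0508\,m_0$ places line A at 51.3 T. We allow for confinement and strain by a constant offset in $B_0$. Let $B^*$ be the resonance field at the onset temperature $T^*$. Equations (7) and (23), with $\bar m\le S$, give

$$
B^*-51.3\ {\rm T}\le\Lambda\,D(g\mu_BB^*/T^*). \tag{24}
$$

The right side decreases with $B^*$ and contains no Mn-Mn coupling. It limits the shift to 3.3 T for $T^*=68$ K [1], and to 4.1 T for $T^*=80$ K [2].

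The published accounts describe a shift of about 20%, or 13 T, almost all of it below $T^*$. Taking that description at face value, *no ferromagnetic ordering, short range order or clustering can produce it within this model.* At $T^*$ the applied field alone has already brought the spins to about three quarters of saturation, and ferromagnetic couplings can only bring them closer.

We turn to the width, keeping only the two levels of line A. Both are purely spin down, so $v_i=0$ and the $\coth$ term in Eq. (20) is absent. For film thickness $d$ and magnetic length $\lambda$, we have $\nu=1/(\pi\lambda^2d)$. With $d=25$ nm and $N_0=18$ nm$^{-3}$, we find $\sigma^2\le3.2\,\eta$ meV$^2$ for $T\le80$ K and $B\ge51.3$ T. An orbit covers about 3000 ions, so $\eta$ is close to 1 in a homogeneous alloy.

The low temperature CR mobility [1] corresponds to $\gamma\approx5$ meV. By Eq. (21), thermal fluctuations can lower a Lorentzian of this width by about a factor of two at most. A much larger change would require scattering into other levels, or static inhomogeneity in the $m_i$.

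### E. Sensitivity to the model assumptions

The real Mn-Mn interaction need not be purely ferromagnetic or isotropic. Suppose we add to $H_S$ any field independent term whose spectrum lies in an interval of width $Nw$. This changes $\ln[Z(h)/Z(0)]$ by at most $Nw/T$. Without the added term, integrating Eq. (7) shows that this logarithm is at least $N\ln[Z_S(b)/(2S+1)]$. With the added term, convexity shows that it is at most $Nb\bar m$. Therefore

$$
\bar m\ge\frac1b\ln\frac{Z_S(b)}{2S+1}-\frac wh . \tag{25}
$$

A shift from 64 T to 51.3 T needs $\bar m\le0.55$ at 64 T and 80 K. Equation (25) then requires $w>57$ K, or about 5 meV per ion. Anisotropy or antiferromagnetic couplings weaker than this cannot remove the discrepancy.

Three other corrections reduce the shift further:

1. The gap opens on cooling, which raises $B_0$.
2. An effective Mn concentration below $x$ lowers $\Lambda$.
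3. Restoring the remote bands replaces $E_p/\hbar\omega$ in $\Lambda$ by $E_p\hbar\omega/(\hbar\omega-c_v\mu_BB)^2-c_c$. The InAs parameters [4] give $c_v\approx5$ and $c_c\approx7$, so this also lowers $\Lambda$ at the fields considered.

Light hole admixture due to confinement acts in the opposite direction. Let the final state have conduction band weight $w_c$ and spin up weight $w_\uparrow$. The Hellmann-Feynman theorem gives

$$
\frac{\partial E_A}{\partial\bar m}=\frac x2\left[(\alpha-\beta)w_c+2|\beta|w_\uparrow\right].
$$

With $w_c\approx0.18$, we estimate that $w_\uparrow$ would have to be comparable to the pure light hole value of $1/3$. That would amount to a different assignment of line A.

## IV. Conclusions

We have treated hole CR in ferromagnetic InMnAs without the mean field and virtual crystal approximations. For the model of section II we find that: (i) The centroid of every line is fixed by the exact mean Mn polarization. (ii) Each spin is at least as polarized as a free spin, and obeys the mean field equation to within $6S^2J_{\max}/(g\mu_BB)$ at all temperatures. (iii) Thermal spin fluctuations change a normalized line by at most $4\sigma^2/\pi\gamma^3$, where $\sigma$ is bounded independently of the Mn-Mn couplings. (iv) The mean field estimate of the total shift of line A is reliable, but at most 4.1 T of the shift can occur below 80 K.

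The abrupt change reported in the films therefore needs an ingredient beyond equilibrium ferromagnetic ordering acting on this transition. We have not identified it. Our bounds do not exclude a redistribution of holes among different transitions, a contribution from the interface, or spins that fall out of equilibrium during the field pulse.

## Appendix: Bound on the longitudinal spin fluctuations

Let $H_J$ be the exchange part of Eq. (1), and define

$$
Q(\xi_1,\dots,\xi_N)={\rm Tr}\Big[e^{-H_J/T}\prod_j\xi_j^{\,S-S_j^z}\Big]. \tag{A1}
$$

We use the Lee-Yang theorem of Asano and of Suzuki and Fisher [14], restated in Ref. [15]. Take the Trotter approximation to the partition function of a spin 1/2 Heisenberg ferromagnet, and give a down spin an independent complex weight at each site and time slice. The theorem states that the result is nonzero when all weights have modulus less than 1.

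We let the weights on all slices but one tend to 1, and then take the Trotter limit. To reach spin $S$, we write each spin as a sum of $2S$ spins 1/2 and let a ferromagnetic coupling among them tend to infinity, subtracting its ground state energy. Each limit is positive for positive weights, so by Hurwitz's theorem it has no zeros. Hence $Q\ne0$ when all $|\xi_j|<1$.

Passing from an absence of zeros to bounds on correlations is an established technique [8,16]. We need an explicit constant. With the other variables fixed in the unit disk, $Q$ is proportional to $\prod_{n=1}^{2S}(1-a_n\xi_i)$ with $|a_n|\le1$. Therefore

$$
\mu_i\equiv S-\xi_i\frac{\partial\ln Q}{\partial\xi_i}=\frac12\sum_{n=1}^{2S}\frac{1+a_n\xi_i}{1-a_n\xi_i} \tag{A2}
$$

is analytic and has positive real part. When all $\xi_j=\xi=e^{-b}$, we have $\mu_i=m_i$ and $\xi\,\partial\mu_i/\partial\xi_j=-G^z_{ij}$.

Let $s_j=\pm1$ be the sign of $G^z_{ij}$, and put $\xi_j(\tau)=(\xi+s_j\tau)/(1+\xi s_j\tau)$. Then $\varphi(\tau)=\mu_i(\xi_1(\tau),\dots,\xi_N(\tau))$ maps the unit disk into the right half plane, with

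$$
\varphi(0)=m_i,\qquad \varphi'(0)=-\frac{1-\xi^2}{\xi}\sum_j|G^z_{ij}| .
$$

Schwarz's lemma applied to $(\varphi-m_i)/(\varphi+m_i)$ gives $|\varphi'(0)|\le2m_i$. Since $2\xi/(1-\xi^2)=1/\sinh b$, this proves Eq. (9).
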